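\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DoF}{\mathrm{DoF}}
\allowdisplaybreaks

\title{Guiding Transmitters with Delayed or No CSI:\\
A Degrees of Freedom Law for Any Number of Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relays with channel state information (CSI) can align interference on behalf
of transmitters that lack it. This paper quantifies the resulting degrees of
freedom (DoF) of the $K$-user interference channel and the $K\times K$ X
channel. The half-duplex relays have $A\le K$ antennas in total. They know the
past channels, and they know the current channel in a fraction $\alpha$ of the
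slots. Nearly matching upper and lower bounds show that $K/\DoF$ is governed by
\[
\max\Big\{\Phi,\ \frac{\Phi+\ln A}{1+\alpha\ln A}\Big\},
\]
where $\Phi=\ln(K/A)$ if the transmitters have delayed CSI and $\Phi=K/A$ if
they have none. In particular, with current CSI at the relays and delayed CSI
at the transmitters, $K/\DoF=\ln(K/A)+O(1)$ uniformly in $K$ and $A$. Giving
every user of a large network a small DoF $d$ thus takes $\Theta(d)$ relays per
user with blind transmitters, but only $\Theta(e^{-1/d})$ with outdated
feedback. The converses hold for arbitrary codes, and the schemes need only
separate single-antenna relays. The main new ingredient is the use of fast
matrix multiplication, which lets a few relay antennas reproduce the
interference created by many transmitters.
\end{abstract}

\section{Introduction}
With instantaneous global CSI at the transmitters (CSIT), interference
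alignment achieves $K/2$ DoF in the $K$-user interference channel \cite{CJ},
and relays cannot improve on this \cite{CJrelay}. With no CSIT and i.i.d.\
Rayleigh fading, the DoF is one \cite{VV}. Two ways of recovering part of this
loss have received much attention: using outdated feedback, and moving the need
for CSI to relays.

Reference \cite{MAT} showed that a $K$-antenna transmitter with delayed CSI
achieves $K/(1+\frac12+\cdots+\frac1K)$ DoF. For separate single-antenna
transmitters, references \cite{MJS,AGK,KC} obtained DoF between one and two.
The best growth rate that we know of in the literature is of order $\sqrt K$
\cite{CSG}. Growth with $K$ has also been obtained from global output feedback
\cite{TMPS} and from $2K$ hops of relaying \cite{AA}.

Tian and Yener \cite{TY} took the second route. They showed that blind
transmitters achieve $K/2$ DoF with the help of one $(K-1)$-antenna relay, or
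of $K(K-2)$ single-antenna relays, with current global CSI; see also
\cite{FOS}. They further showed that one $K$-antenna relay with delayed CSI
gives the X channel the DoF of \cite{MAT}. They left open the effect of partial
or delayed CSI at the relays when the transmitters have delayed or no CSI.

We address this question for every number $A\le K$ of relay antennas, however
they are divided among relays. Partial CSI is modeled as in \cite{TJSP}: the
relays know the current channel in a fraction $\alpha$ of the slots. The
results are easiest to read in terms of $\tau=K/\DoF$, the number of slots
needed per symbol and user. Its leading terms at the two extremes of $\alpha$
are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & current CSI at the relays & delayed CSI at the relays\\ \hline
delayed CSIT & $\ln (K/A)$ & $\ln(K/A)+\ln A$\\
no CSIT & $K/A$ & $K/A+\ln A$
\end{tabular}
\end{center}
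The first row is accurate to an additive constant (Theorem \ref{thm:D}). The
second is accurate to an additive constant and a factor $A/(A+1)$ (Theorem
\ref{thm:N}). The time thus splits into two parts. Reducing the interference of
$K$ antennas to that of $A$ antennas has a cost set by the CSI of the
transmitters. Removing what remains has a cost set by the CSI of the relays.

The upper left entry is the hardest. Delayed CSIT lets the transmitters shrink
the set of symbols responsible for the interference until the relays can
collect all of it. However, the interference still has the form of the output
of a $K$-antenna channel. Reproducing it in the obvious way with $A$ antennas
takes $K/A$ slots per symbol, which cancels the gain. We rearrange past
transmissions so that this step becomes a rectangular matrix product, in which
each multiplication costs one slot and additions are free. A fast matrix
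multiplication algorithm then brings the cost down to a constant.

Several ingredients come from earlier work. The change of basis in Lemma
\ref{lem:relabel} is the relay operation of Shomorony and Avestimehr \cite{SA},
built on the monomial beams of \cite{CJ}. Here it is mostly applied after the
transmission has taken place. Matching channel states is the idea of ergodic
alignment \cite{NGJV}, and sending differences of matched symbols is due to
Kang and Choi \cite{KC}. The counting in Lemma \ref{lem:step} resembles the
repair of MDS codes \cite{CJMRS}, and the channel pattern in Section
\ref{sec:N} resembles that of blind alignment \cite{GWJ}. The converses combine
the chain of enhanced receivers of \cite{MAT} with the statistical equivalence
of receivers used in \cite{VV}.

We write $[m]=\{1,\ldots,m\}$ and $\Lambda_m=\sum_{i=1}^m1/i$, with
$\Lambda_0=0$. Section \ref{sec:model} gives the model and Section
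\ref{sec:tools} the tools shared by the schemes. Sections \ref{sec:D} and
\ref{sec:N} treat delayed CSIT and no CSIT, and Section \ref{sec:concl}
concludes.

\section{System Model}\label{sec:model}
\subsection{Interference and X Channels with Relays}
There are $K$ single-antenna transmitters, $K$ single-antenna receivers, and
relays with a total of $A$ antennas, $1\le A\le K$. In the interference
channel, transmitter $k$ has a message for receiver $k$. In the X channel,
every transmitter has a message for every receiver. The messages are
independent, and $W_k$ denotes all those intended for receiver $k$, with total
rate $\varrho_k$. With $X_j(t)$ the input of transmitter $j$ and $X_{R,r}(t)$
that of relay antenna $r$, define
\begin{align*}
Z_k(t)&=\sum_{j=1}^K H_{kj}(t)X_j(t)+N_k(t), &
U_r(t)&=\sum_{j=1}^K F_{rj}(t)X_j(t)+N_{R,r}(t),\\
Y_k(t)&=Z_k(t)+\sum_{r=1}^A G_{kr}(t)X_{R,r}(t).
\end{align*}
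Receiver $k$ observes $Y_k$. As in \cite{TY}, the relays either all listen or
all transmit, following a schedule fixed in advance. In a listening slot
antenna $r$ observes $U_r(t)$, and $X_{R,r}(t)=0$. Otherwise each relay sends a
function of its past observations and its CSI.

The channel coefficients are i.i.d.\ across links and slots, with a density on
$\mathbb C$ and a finite second moment. The noises are i.i.d.\ standard complex
Gaussian. Every antenna has average power at most $P$.

\subsection{Channel State Information}
Let $\cH(t)$ collect the coefficients of slot $t$, and $\cH^t$ those of slots
$1,\ldots,t$. The receivers know all coefficients when they decode. In slot $t$
the transmitters know $\cH^{t-1}$ (\emph{delayed CSIT}) or nothing (\emph{no
CSIT}). The relays know $\cH^{t-1}$, and in an \emph{informed} slot they also
know $\cH(t)$. The informed slots are chosen in advance as part of the code, and
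form at most a fraction $\alpha\in[0,1]$ of all slots.

With $C_\Sigma(P)$ the sum capacity, let
$\DoF=\limsup_{P\to\infty}C_\Sigma(P)/\log P$ and $\tau=K/\DoF$. Put
\begin{equation}\label{eq:theta}
\theta=\max\Big\{\Phi,\ \frac{\Phi+\ln A}{1+\alpha\ln A}\Big\},\qquad
\Phi=\begin{cases}\ln(K/A)&\text{with delayed CSIT},\\
K/A&\text{with no CSIT}.\end{cases}
\end{equation}
We prove the converses for the X channel with cooperating relay antennas, and
achievability for the interference channel with single-antenna relays. The
bounds therefore hold for both channels and every division of the antennas.

\section{Tools for Relay-aided Interference Alignment}\label{sec:tools}
\subsection{Linear Schemes with Negligible Rank Errors}
Our schemes use a fixed number of \emph{blocks} of $n$ slots, with
$n\to\infty$. Over a block, each link is an $n\times n$ diagonal matrix, and a
\emph{data vector} consists of $n$ symbols. For matrices that depend on the
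channels, $M\approx M'$ means that the rank of $M-M'$ is almost surely at most
a deterministic quantity that is $o(n)$. This relation is preserved by finite
sums and by multiplication with arbitrary matrices. Without noise, every signal
is a linear function of the data. For two signals, $\approx$ refers to their
coefficient matrices.

\begin{lemma}\label{lem:rate}
Suppose that a linear scheme, not depending on $P$, uses $T$ blocks, of which
at most $\alpha T$ are informed. Suppose that each user has $N$ data vectors,
and that without noise each receiver forms signals $\approx$ its own $N$ data
vectors. Then $\tau\le T/N$.
\end{lemma}
\begin{IEEEproof}
Fix $n$. Each transmitted symbol is a combination of data symbols and relay
noises, with a coefficient vector determined by the CSI of its sender. Let the
sender transmit zero if this vector has norm above $B$. Let $\mathcal E$ be the
event that this never happens in a run of the scheme. It depends only on the
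channels, and $\Pr(\mathcal E)\to1$ as $B\to\infty$. Gaussian data of power
$P/B^2\ge1$ meet the power constraints.

On $\mathcal E$, receiver $k$ obtains $x_k+E_kx$ plus noise, where
$x_k\in\mathbb C^{Nn}$ is its data, $x$ is all the data, and $E_k$ has rank
$o(n)$. It projects away the column space of $E_k$. This leaves $Nn-o(n)$
independent combinations of $x_k$ in Gaussian noise whose covariance does not
depend on $P$. Independent runs therefore form a point-to-point fading channel
with receiver CSI. By Fatou's lemma it has at least $\Pr(\mathcal E)(Nn-o(n))$
DoF per run. Let $B\to\infty$ and then $n\to\infty$.
\end{IEEEproof}

We therefore omit the noise when describing schemes. Call a finite family of
random $n\times n$ diagonal matrices \emph{generic} if all their diagonal
entries have a joint density. The schemes draw some \emph{auxiliary} generic
families, independent of everything else. By Fubini's theorem these can
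afterwards be fixed as part of the code.

\begin{lemma}[Relabeling; cf.\ \cite{SA}]\label{lem:relabel}
Let $(D_i)_{i\in[\nu]}$ and $(D_i')_{i\in[\nu]}$ be generic families, possibly
dependent on each other, with $\nu$ fixed. There is an almost surely invertible
matrix $M$ such that $MD_i\approx D_i'M$ for all $i$. Row $t$ of $M$ depends
only on the first family and on the $t$th diagonal entries of the second.
\end{lemma}
\begin{IEEEproof}
Let $z(t),z'(t)\in\mathbb C^\nu$ list the $t$th diagonal entries of the two
families, and let $q=\lfloor n^{1/\nu}\rfloor$. Choose a set $\mathcal M$ of
$n$ monomials in $z_1,\ldots,z_\nu$ that includes all those with every exponent
below $q$. Let $V=[\mu(z(t))]_{t\in[n],\mu\in\mathcal M}$, and define $V'$
likewise. The $n!$ terms of $\det V$ are distinct monomials, so $V$ is almost
surely invertible, and so is $V'$.

Let $S_i$ map the unit vector indexed by $\mu$ to the one indexed by $z_i\mu$
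if $z_i\mu\in\mathcal M$, and to zero otherwise. Then $D_iV-VS_i$ has at most
$n-(q-1)^\nu=o(n)$ nonzero columns, and so does $D_i'V'-V'S_i$. For
$M=V'V^{-1}$ we get $MD_i\approx V'S_iV^{-1}\approx D_i'M$.
\end{IEEEproof}

We say that $M$ \emph{relabels} the first family as the second. A node that has
observed $\sum_iD_iu_i$ can apply $M$ and obtain a signal
$\approx\sum_iD_i'Mu_i$. It can then proceed as if the vectors $Mu_i$ had been
sent over the channel $D'$.

\subsection{Delivering Linear Combinations}
A \emph{task of order $R$} is held by $m$ senders. These are either the $K$
transmitters, if they have delayed CSIT, or the $A$ relay antennas. Sender $j$
holds $u_j\in\mathbb C^n$. The task specifies a generic family
$(\Gamma_{kij})_{k\in[K],i\in[R],j\in[m]}$, determined by auxiliary families
and by the channels of earlier blocks. It is \emph{served} when every receiver
$k$ has formed signals $\approx\sum_j\Gamma_{kij}u_j$ for all $i\in[R]$. We
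count such a task as $R$ \emph{demands}.

Different tasks may have dependent or equal families. Tasks are processed in
batches, and we always start with a number of tasks for which all batches come
out even.

\begin{lemma}\label{lem:informed}
A task of order $1$ held by the relay antennas can be served in one informed
block.
\end{lemma}
\begin{IEEEproof}
Let $M$ relabel $(\Gamma_{k1r})$ as the channels $(G_{kr})$ of this block.
Antenna $r$ sends $Mu_r$, which is causal by the last statement of Lemma
\ref{lem:relabel}. Receiver $k$ observes
$\sum_rG_{kr}Mu_r\approx M\sum_r\Gamma_{k1r}u_r$ and applies $M^{-1}$.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
Using $R+1$ uninformed blocks, serving $R+1$ tasks of order $R$ can be reduced
to serving $R$ tasks of order $R+1$ held by the same senders. Consequently,
without informed blocks:
\begin{enumerate}
\item[(a)] tasks of order $1$ reduce to tasks of order $R$, with the same
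number of demands, in $\Lambda_{R-1}$ blocks per demand;
\item[(b)] tasks of order $1$ with $m$ senders can be served in
$1+\Lambda_{m-1}$ blocks per demand.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Index the tasks by $\beta=0,\ldots,R$. In block $\beta$ all senders transmit
their vectors $u_j^\beta$. The family of task $\beta$ and the channel of block
$\beta$ are independent, so together they are generic.

Draw one auxiliary family $(\Gamma'_{kij})$ with $i=0,\ldots,R$, and put
$w_{ki}(u)=\sum_j\Gamma'_{kij}u_j$. Let $M_\beta$ relabel the channel of block
$\beta$ as the part $i=\beta$ of $\Gamma'$, and at the same time the family of
task $\beta$ as the parts $i\ne\beta$. After the block, sender $j$ can compute
$\tilde u^\beta_j=M_\beta u_j^\beta$.

By applying $M_\beta$ to its observation, receiver $k$ has
$w_{k\beta}(\tilde u^\beta)$. Task $\beta$ is served once it has
$w_{ki}(\tilde u^\beta)$ for all $i\neq\beta$, since it can then apply
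$M_\beta^{-1}$. The new tasks have family $\Gamma'$ and vectors
$\tilde u^\beta-\tilde u^0$, $\beta\in[R]$. Serving them suffices, because
\[
w_{ki}(\tilde u^\beta)=w_{ki}(\tilde u^i)+w_{ki}(\tilde u^\beta-\tilde u^0)
-w_{ki}(\tilde u^i-\tilde u^0).
\]

This step keeps the number of demands at $R(R+1)$ and uses $1/R$ blocks per
demand. Iterating it gives (a). For (b), take $R=m$ in (a) and let the senders
transmit their vectors one at a time, which serves $m$ demands in $m$ blocks.
\end{IEEEproof}

\subsection{Combining Two Schemes}
Suppose that, per data vector of each user, one scheme takes at most $\Phi+c$
blocks, of which at most $\kappa$ are informed. Suppose that a second takes at
most $\Phi+\ln A+c$ blocks, none informed. Then
\begin{equation}\label{eq:share}
\kappa\theta\le\theta+c\quad\Longrightarrow\quad\tau\le\theta+c .
\end{equation}
Indeed, send a fraction $\lambda=\min\{1,\alpha\theta\}$ of the data with the
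first scheme. By \eqref{eq:theta}, $\Phi+(1-\lambda)\ln A\le\theta$, so the
total time can be padded to $\theta+c$. The informed time is at most
$\lambda\kappa\le\alpha\theta\kappa\le\alpha(\theta+c)$.

\section{Relay-aided Interference Alignment with Delayed CSIT}\label{sec:D}
\subsection{An Upper Bound on the DoF}
\begin{proposition}\label{prop:D}
With delayed or no CSIT, for every $b\in[K]$,
\[
\tau\ge\frac{\Lambda_b+\Lambda_{A+K}-\Lambda_{A+b}}{1+\alpha(\Lambda_b-1)}.
\]
\end{proposition}
\begin{IEEEproof}
Consider reliable codes of length $n$. Signals without a time index denote
whole sequences, and $U$ comprises all $U_r(t)$, including the slots in which
the relays do not listen. The symbol $\lesssim$ hides terms $O(n)$ whose
constant does not depend on $P$. Rescale the outputs so that each noise sample
has differential entropy zero. Outputs then have nonnegative conditional
entropy whenever their noises are independent of the inputs and of the
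conditioning variables.

We use the following fact. Let $V_1,V_2,\ldots$ be the outputs in slot $t$ of
antennas that hear the same inputs. Suppose that the coefficients and noises of
slot $t$ are independent of these inputs and of some side information $\Xi$.
Then $\phi(i)=h(V_1,\ldots,V_i\mid\Xi,\cH(t))$ is concave in $i$, with
$\phi(0)=0$. This holds because the antennas are exchangeable and conditioning
reduces entropy. Hence
\begin{equation}\label{eq:han}
\phi(i+1)-\phi(i)\le\phi(i)/i,\qquad \phi(i)/i\ \text{is nonincreasing}.
\end{equation}

Define $e_k=h(Y_{[k]}\mid W_{[k]},\cH)$ and
$f_k=h(Z_{[k]},U\mid W_{[k]},\cH)$. Later channels are independent of
everything up to slot $t$, so $e_k=\sum_te_k(t)$ and $f_k=\sum_tf_k(t)$ with
the nonnegative terms
\begin{align*}
e_k(t)&=h\big(Y_{[k]}(t)\mid Y_{[k]}^{t-1},W_{[k]},\cH^t\big),\\
f_k(t)&=h\big(Z_{[k]}(t),U(t)\mid Z_{[k]}^{t-1},U^{t-1},W_{[k]},\cH^t\big).
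\end{align*}

\emph{The first $b$ receivers.} Fano's inequality gives
$n\varrho_1+e_1\lesssim n\log P$ and
\[
n\varrho_{k+1}+e_{k+1}\lesssim h(Y_{[k+1]}\mid W_{[k]},\cH)
\le e_k+\sum_th\big(Y_{k+1}(t)\mid Y_{[k]}^t,W_{[k]},\cH^t\big).
\]
In an uninformed slot the summand is at most $e_k(t)/k$ by \eqref{eq:han}. In
an informed slot it is at most $\log(1+P_t)+O(1)$, where $P_t$ is the total
expected power in that slot. By concavity of the logarithm, the informed slots
contribute $\lesssim\alpha n\log P$. Therefore
\[
\frac{n\varrho_{k+1}+e_{k+1}}{k+1}\lesssim\frac{e_k}{k}
+\frac{\alpha n\log P}{k+1},
\]
and summing over $k<b$ yields
\begin{equation}\label{eq:first}
\sum_{k\le b}\frac{n\varrho_k}{k}+\frac{e_b}{b}
\lesssim\big(1+\alpha(\Lambda_b-1)\big)\,n\log P .
\end{equation}

\emph{Adding the relay observations.} The relay inputs up to slot $t$ are
functions of $(U^{t-1},\cH^t)$. Conditioning on $U^{t-1}$ and subtracting their
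contribution gives
\begin{equation}\label{eq:switch}
e_b(t)\ge h\big(Z_{[b]}(t)\mid Z_{[b]}^{t-1},U^{t-1},W_{[b]},\cH^t\big)
\ge\frac{b}{A+b}\,f_b(t).
\end{equation}
Here \eqref{eq:han} applies in every slot, since the transmitters never know
the current channel.

\emph{The remaining receivers.} The sequence $Y_{k+1}$ is a function of
$(Z_{k+1},U,\cH)$. Fano's inequality and \eqref{eq:han} thus give
\[
n\varrho_{k+1}+f_{k+1}\lesssim
f_k+\sum_th\big(Z_{k+1}(t)\mid Z^t_{[k]},U^t,W_{[k]},\cH^t\big)
\le\frac{A+k+1}{A+k}f_k .
\]
Since $f_K\ge0$, it follows that
$\sum_{k>b}n\varrho_k/(A+k)\lesssim f_b/(A+b)$. With \eqref{eq:first} and
\eqref{eq:switch},
\[
\sum_{k\le b}\frac{\varrho_k}{k}+\sum_{k>b}\frac{\varrho_k}{A+k}
\le\big(1+\alpha(\Lambda_b-1)\big)\log P+O(1).
\]
Averaging over all orderings of the receivers proves the claim.
\end{IEEEproof}

\subsection{Handing Tasks to the Relays}
Lemma \ref{lem:informed} cannot serve a task held by the transmitters, since
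such a task has $K$ senders. The following bound on the rank of rectangular
matrix multiplication will bridge this gap. For an integer $L\ge2$, let
\[
\eta_L=\Big(1-\frac1L\Big)\big(1-e^{-L}\big)\Big(1-\frac{L-1}{L^2}\Big)
\ge1-\frac3L .
\]

\begin{lemma}\label{lem:fmm}
Let $Q\ge1$ and $R=L^3(Q+1)$. For some $N\ge1$ and $S\le NR/\eta_L$ there are
nonzero linear forms $a_1,\ldots,a_S$ in variables $(c_{ig})$, linear forms
$b_1,\ldots,b_S$ in variables $(v_g^\beta)$, and complex numbers
$\gamma_s^{\beta i}$ such that
\begin{equation}\label{eq:fmm}
\sum_{g=1}^Qc_{ig}v_g^\beta=\sum_{s=1}^S\gamma_s^{\beta i}\,a_s(c)\,b_s(v)
\qquad\text{for all } i\in[R],\ \beta\in[N].
\end{equation}
\end{lemma}

The proof is in the Appendix. That thin matrix products need about one
multiplication per output goes back to \cite{BD,Cop}, and our construction
follows the group-algebra method of \cite{CKSU}. We include it because we need
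a form in which $R$ is proportional to $Q$ and no logarithmic factor is lost,
while $N$ may be arbitrarily large.

\begin{lemma}\label{lem:hand}
Let $Q=\lceil K/A\rceil$ and $R=L^3(Q+1)$. Tasks of order $R$ held by the
transmitters can be served with $Q/R$ uninformed blocks and at most $1/\eta_L$
informed blocks per demand.
\end{lemma}
\begin{IEEEproof}
Take a batch of $N$ tasks $(\Gamma^\beta,u^\beta)$, with $N$ as in Lemma
\ref{lem:fmm}. Divide the transmitters into groups
$\mathcal S_1,\ldots,\mathcal S_Q$ of size at most $A$, and let $g(j)$ be the
group of transmitter $j$. For each $\beta$ and $g$, the transmitters in
$\mathcal S_g$ send their vectors $u_j^\beta$ in one block. Relay antenna $r$
observes $\sum_{j\in\mathcal S_g}F^\beta_{rj}u_j^\beta$. This takes $NQ$
blocks.

Draw one auxiliary family $(C_{kigr})$ for the whole batch. Let $M_\beta$
relabel
\[
\big(\Gamma^\beta_{kij},\,F^\beta_{rj}\big)\quad\text{as}\quad
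\Big(\sum_{r'}C_{k\,i\,g(j)\,r'}F^\beta_{r'j},\ F^\beta_{rj}\Big).
\]
To see that the second family is generic, note that in each slot the
$A\times|\mathcal S_g|$ channel matrix $F$ almost surely has full column rank.
The map $c\mapsto cF$ on row vectors is then onto, and so the first part has a
joint density given the second.

Let $v^\beta_{gr}$ be the result of applying $M_\beta$ to the observation of
antenna $r$ in block $(\beta,g)$. Then
$v^\beta_{gr}\approx\sum_{j\in\mathcal S_g}F_{rj}^\beta M_\beta u_j^\beta$, so
\[
M_\beta\sum_j\Gamma^\beta_{kij}u_j^\beta\approx
\sum_{r=1}^A\sum_{g=1}^QC_{kigr}v^\beta_{gr}.
\]
The identity \eqref{eq:fmm} is bilinear, so it remains valid when the $c_{ig}$
are matrices and the $v_g^\beta$ are vectors. Applying it for each $k$ and $r$
gives
\[
M_\beta\sum_j\Gamma^\beta_{kij}u_j^\beta\approx
\sum_{s=1}^S\gamma_s^{\beta i}\sum_{r=1}^A
a_s\big((C_{ki'gr})_{i',g}\big)\,
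b_s\big((v^{\beta'}_{gr})_{\beta',g}\big).
\]
Fix $s$. The vector $b_s(\cdot)$ involves only the observations of antenna $r$,
which can therefore compute it alone. Since $a_s$ is a nonzero form applied to
disjoint sets of variables, the matrices $a_s(\cdot)$ indexed by $(k,r)$ are a
generic family. The inner sum is thus a task of order $1$ held by the relay
antennas. Lemma \ref{lem:informed} serves these $S$ tasks in $S\le NR/\eta_L$
informed blocks. The receivers then form the outer sums and apply
$M_\beta^{-1}$.
\end{IEEEproof}

\begin{remark}
The smallest instance of this mechanism has $K=2A$ and two tasks of order $2$.
Serving each group separately takes eight informed blocks. Strassen's algorithm
\cite{Str}, used in place of Lemma \ref{lem:fmm}, takes seven.
\end{remark}

\subsection{The DoF with Delayed CSIT}
\begin{theorem}\label{thm:D}
With delayed CSIT, for all $1\le A\le K$ and $\alpha\in[0,1]$,
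\[
\theta-1\le\tau\le\theta+3\ln(\theta+7)+6 .
\]
At the two extremes of $\alpha$,
\begin{align*}
\ln(K/A)-1&\le\tau\le\ln(K/A)+9 &&\text{if }\alpha=1,\\
\Lambda_K&\le\tau\le\Lambda_{K-1}+2&&\text{if }\alpha=0.
\end{align*}
\end{theorem}
\begin{IEEEproof}
\emph{Converse.} Proposition \ref{prop:D} with $b=1$ gives
\[
\tau\ge\Lambda_{A+K}-\Lambda_A\ge\ln\frac{A+K+1}{A+1}\ge\Phi-1 .
\]
With $b=A$, its numerator is at least $\ln K-1=\Phi+\ln A-1$, because
$\Lambda_{2A}-\Lambda_A\le1$. Its denominator is at most $1+\alpha\ln A$. Hence
$\tau\ge\theta-1$. For $\alpha=0$, take $b=K$.

\emph{Achievability.} In one block, every transmitter $j$ sends a data vector
$x_j$, and receiver $k$ observes $y_k=\sum_jH_{kj}x_j$. Then
\[
x_k=y_k-\sum_j(H_{kj}-\delta_{kj}I)\,x_j ,
\]
and the family $(H_{kj}-\delta_{kj}I)$ is generic. Delivering one data vector
per user therefore costs one block and one task of order $1$ held by the
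transmitters.

Serving these tasks by Lemma \ref{lem:step}(b) uses no informed blocks, and the
total time is
\[
T_0=2+\Lambda_{K-1}\le\Phi+\ln A+3 .
\]
Alternatively, raise the order to $R=L^3(Q+1)$ by Lemma \ref{lem:step}(a) and
apply Lemma \ref{lem:hand}. We have $Q+1\le3K/A$, $\Lambda_{R-1}\le1+\ln R$ and
$Q/R\le1/8$. The total time is then at most
\[
T_1=1+\Lambda_{R-1}+\frac QR+\frac1{\eta_L}
\le\Phi+3\ln L+3.23+\frac1{\eta_L},
\]
of which at most $\kappa=1/\eta_L$ is informed.

For $\alpha=0$, use $T_0$. For $\alpha=1$, take $L=2$, for which
$1/\eta_2<3.1$ and $T_1\le\Phi+9$. For general $\alpha$, take
$L=\lceil\theta\rceil+6$. Then $\kappa\le1+3/(L-3)\le2$ and
$\kappa\theta\le\theta+3$, so \eqref{eq:share} applies with
$c=3\ln(\theta+7)+6$.
\end{IEEEproof}

\begin{corollary}\label{cor:D}
Let $\alpha=1$ and $d>0$. With delayed CSIT, a sum DoF of $dK$ requires
$A\ge e^{-1-1/d}K$, and it is achievable if $A\ge e^{9-1/d}K$.
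\end{corollary}

\begin{remark}
The scheme for $\alpha=0$ uses no relay. Relays with only delayed CSI thus
change $\tau$ by less than $2$ when the transmitters have the same CSI. Also,
the proof of Proposition \ref{prop:D} uses neither the half-duplex constraint
nor the separation of the transmitters. Theorem \ref{thm:D} therefore remains
true with full-duplex relays and cooperating transmitters.
\end{remark}

\section{Relay-aided Interference Alignment without CSIT}\label{sec:N}
\subsection{Upper Bounds on the DoF}
\begin{proposition}\label{prop:N}
With no CSIT,
\[
\tau\ge\frac{K+A}{A+1}\qquad\text{and}\qquad
\tau\ge\frac{K/A+\Lambda_A-1}{1+1/A+\alpha(\Lambda_A-1)}.
\]
\end{proposition}
\begin{IEEEproof}
Keep the notation of Proposition \ref{prop:D}, and let $\bar U$ be the part of
$U$ in the listening slots. Then $Y_k$ is a function of $(Z_k,\bar U,\cH)$. The
inputs $X_j$ now depend only on the messages. Exchanging the channels and
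noises of receivers $1$ and $k$ therefore preserves the joint law, and turns
$Z_k$ into $Z_1$. For every $b$, Fano's inequality gives
\begin{align}
\sum_{k>b}n\varrho_k
&\lesssim\sum_{k>b}I(W_k;Z_k,\bar U\mid W_{[k-1]},\cH)\nonumber\\
&=\sum_{k>b}I(W_k;Z_1,\bar U\mid W_{[k-1]},\cH)
=h(Z_1,\bar U\mid W_{[b]},\cH).\label{eq:blind}
\end{align}

For $b=1$, the right side is at most $f_1$, and $f_1\le(A+1)e_1$ by
\eqref{eq:switch}. With \eqref{eq:first},
\[
\varrho_1+\frac1{A+1}\sum_{k>1}\varrho_k\le\log P+O(1).
\]

For $b=A$, the right side of \eqref{eq:blind} is
$\lesssim n\log P+h(\bar U\mid W_{[A]},\cH)$. In the listening slots
$Y_{[A]}=Z_{[A]}$. Exchanging the $A$ relay antennas with the first $A$
receivers shows that $h(\bar U\mid W_{[A]},\cH)$ equals the conditional entropy
of this part of $Y_{[A]}$. It is at most $e_A$, since the rest of $Y_{[A]}$ has
nonnegative conditional entropy. With \eqref{eq:first},
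\[
\sum_{k\le A}\frac{\varrho_k}k+\frac1A\sum_{k>A}\varrho_k
\le\Big(1+\frac1A+\alpha(\Lambda_A-1)\Big)\log P+O(1).
\]
Averaging both inequalities over the orderings of the receivers completes the
proof.
\end{IEEEproof}

\begin{remark}
This proof does not depend on the number of transmitters. With five
transmitters, two receivers and one two-antenna relay, the first bound gives
$\DoF\le3/2$. These parameters satisfy the condition of \cite[Theorem 1]{TY},
which would give $5/3$. That condition ensures that the alignment equations
have enough unknowns, but the desired signals need not then have full rank. Our
results do not rely on it.
\end{remark}

\subsection{The DoF without CSIT}
\begin{theorem}\label{thm:N}
With no CSIT, for all $1\le A\le K$ and $\alpha\in[0,1]$,
\[
\frac A{A+1}\,\theta-1\le\tau\le\theta+2 .
\]
Moreover, $\tau\le\max\{1+K/A,\,1/\alpha\}$ if $\alpha>0$.
\end{theorem}
\begin{IEEEproof}
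\emph{Converse.} The first bound of Proposition \ref{prop:N} is at least
$\frac A{A+1}\Phi$. In the second, the numerator is at least $\Phi+\ln A-1$ and
the denominator is at most $(1+1/A)(1+\alpha\ln A)$.

\emph{Achievability.} For $g\in[K]$, let
$\mathcal S_g=\{g,\ldots,g+A-1\}$, with indices taken modulo $K$. In block $g$,
each transmitter $j\in\mathcal S_g$ sends a new data vector $x_{jg}$ while the
relays listen. Every transmitter thus sends $A$ data vectors and does nothing
else. Let $y_{kg}$ and $v_{rg}$ be the observations of receiver $k$ and relay
antenna $r$.

Draw one auxiliary family $(\Gamma_{kr})$. For each $g$, let $M_g$ relabel the
channels of block $g$,
\[
\big(H^g_{kj},F^g_{rj}\big)_{j\in\mathcal S_g},\quad\text{as}\quad
\Big(\sum_{r'}\Gamma_{kr'}F^g_{r'j}+\delta_{kj}I,\ F^g_{rj}\Big)_{j\in\mathcal S_g}.
\]
The second family is generic, because the $A\times A$ channel to the relays is
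almost surely invertible in each slot. Hence
\begin{equation}\label{eq:pattern}
M_gy_{kg}\approx\sum_r\Gamma_{kr}M_gv_{rg}
+\mathbf 1\{k\in\mathcal S_g\}\,M_gx_{kg}.
\end{equation}
For $i=0,\ldots,A-1$, antenna $r$ computes $u^{(i)}_r=\sum_gg^iM_gv_{rg}$.
Together with $\Gamma$, these vectors form $A$ tasks of order $1$. Once they
are served, receiver $k$ obtains from \eqref{eq:pattern}
\[
\sum_gg^iM_gy_{kg}-\sum_r\Gamma_{kr}u^{(i)}_r\approx
\sum_{g:\,k\in\mathcal S_g}g^iM_gx_{kg},\qquad i=0,\ldots,A-1.
\]
This is an invertible Vandermonde system in the $A$ vectors $M_gx_{kg}$, so the
receiver recovers its data.

Per data vector, the first phase takes $K/A=\Phi$ blocks and leaves one task.
Lemma \ref{lem:informed} serves it in one informed block. Adding idle blocks if
needed, this proves the last claim. Lemma \ref{lem:step}(b) serves it instead
in $1+\Lambda_{A-1}\le2+\ln A$ uninformed blocks. Now apply \eqref{eq:share}
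with $\kappa=1$ and $c=2$.
\end{IEEEproof}

\begin{corollary}\label{cor:N}
With no CSIT, the following hold as $K\to\infty$.
\begin{enumerate}
\item[(a)] If $\alpha$ is fixed and $A/K\to a\in(0,1]$, then
$\DoF/K\to\min\{\alpha,\,a/(1+a)\}$.
\item[(b)] If $\alpha=0$, then $\DoF=(1+o(1))K/\ln K$ if and only if
$A\ln K/K\to\infty$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
(a) The two bounds of Proposition \ref{prop:N} tend to $1+1/a$ and $1/\alpha$,
the latter being infinite if $\alpha=0$. For $\alpha>0$, the last claim of
Theorem \ref{thm:N} matches them.

(b) Here $\theta=\ln K+\Phi-\ln\Phi$, which is $(1+o(1))\ln K$ exactly when
$\Phi=o(\ln K)$. Either condition in (b) forces $A\to\infty$, and then
$\tau/\theta\to1$.
\end{IEEEproof}

\begin{remark}
By Theorem \ref{thm:N}, $K$ single-antenna relays with $\alpha\ge1/2$ achieve
$K/2$ DoF, compared with $K(K-2)$ relays in \cite{TY}. By Corollary
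\ref{cor:N}(b), the DoF obtained in \cite{TY} from a $K$-antenna relay with
delayed CSI is reached asymptotically by $o(K)$ single-antenna relays.
Corollaries \ref{cor:D} and \ref{cor:N}(a) show the value of delayed CSIT. For
a small per-user DoF $d$, it reduces the number of relays per user from
$d/(1-d)$ to $\Theta(e^{-1/d})$.
\end{remark}

\section{Conclusion}\label{sec:concl}
We have shown that the single expression \eqref{eq:theta} describes the DoF of
relay-aided interference and X channels with delayed or no CSIT. Within the
stated gaps, the DoF depends on the relays only through their total number of
antennas and the fraction of time in which they know the current channel.

The exact DoF for finite $K$ and $A$ is not determined here, and we have not
treated noisy estimates of the current channel. Unlike the short schemes of
\cite{TY}, ours need very long blocks. It would be interesting to know how much
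of the gain survives with short blocks, and whether every linear scheme that
achieves $\tau=O(1+\ln(K/A))$ must contain a fast matrix multiplication
algorithm.

\appendix[Proof of Lemma \ref{lem:fmm}]
Let $\ell=L(Q+1)$ and $m=(L-1)\ell$. Give each position $u\in[m]$ a nonzero
weight $\omega_u\in\mathbb Z_L$, using each such weight $\ell$ times. Consider
the abelian group $\Omega=(\mathbb Z_{R+1}\times\mathbb Z_{Q+1})^m$. For a
point $z=((p_u,q_u))_{u\in[m]}$, define
\[
\sigma(z)=\sum_{u:\,q_u=0}\omega_u\in\mathbb Z_L .
\]
Given $\sigma_0\in\mathbb Z_L$, call $z$ \emph{good} if all $p_u$ are nonzero
and some position $u$ has $q_u=0$ and $\omega_u=\sigma(z)-\sigma_0$. Let $u(z)$
be the first such position. It depends only on the $q$ coordinates of $z$. A
good point has $\sigma(z)\ne\sigma_0$, since the weights are nonzero.

\emph{Counting good points.} Choose $z$ and $\sigma_0$ independently and
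uniformly. Then $\sigma(z)-\sigma_0$ is uniform and independent of $z$, so $z$
is good with probability
\[
\Big(1-\frac1L\Big)\Big(1-\Big(\frac Q{Q+1}\Big)^{\ell}\Big)
\Big(\frac R{R+1}\Big)^m
\ge\Big(1-\frac1L\Big)\big(1-e^{-L}\big)\Big(1-\frac mR\Big)=\eta_L .
\]
Fix $\sigma_0$ for which at least $\eta_L|\Omega|$ points are good. Put two
good points in the same class if they differ only in $p_{u(z)}$. Each class
$\beta$ has a common position $u_\beta$ and exactly $R$ points $z^{\beta i}$,
where $i\in[R]$ is the value of $p_{u_\beta}$. The number $N$ of classes
satisfies $|\Omega|\le NR/\eta_L$.

\emph{Embedding the product.} For $g\in[Q]$, let $x^{\beta g}$ be obtained from
any point of class $\beta$ by replacing its coordinate $u_\beta$ with $(0,g)$.
Then $\sigma(x^{\beta g})=\sigma_0$. For $u\in[m]$, $i\in[R]$ and $g\in[Q]$,
let $y^{uig}$ equal $(i,-g)$ at position $u$ and $(0,0)$ elsewhere. We claim
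that
\begin{equation}\label{eq:tpp}
x^{\beta g}+y^{uig'}\text{ is good}\iff u=u_\beta\text{ and }g'=g .
\end{equation}
If $u\ne u_\beta$, the sum has $p_{u_\beta}=0$ and is not good. If $u=u_\beta$
and $g'\ne g$, the $q$ coordinates of the sum vanish at the same positions as
those of $x^{\beta g}$. The sum then has $\sigma=\sigma_0$ and is not good. If
$u=u_\beta$ and $g'=g$, the sum is $z^{\beta i}$.

With $\delta_z$ the indicator of the point $z$, define the functions
\[
f=\sum_{u,i,g}c_{ig}\,\delta_{y^{uig}},\qquad
f'=\sum_{\beta,g}v^\beta_g\,\delta_{x^{\beta g}}
\]
on $\Omega$. By \eqref{eq:tpp}, their convolution satisfies
$(f*f')(z^{\beta i})=\sum_gc_{ig}v^\beta_g$. Fourier inversion on $\Omega$
gives
\[
\sum_gc_{ig}v_g^\beta
=\frac1{|\Omega|}\sum_\chi\chi(z^{\beta i})\,\hat f(\chi)\,\hat f'(\chi),
\]
where $\chi$ runs over the $|\Omega|$ characters. Each $\hat f(\chi)$ is a
linear form in $c$, and each $\hat f'(\chi)$ is a linear form in $v$.
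Discarding the terms in which $\hat f(\chi)$ is the zero form yields
\eqref{eq:fmm}. \hfill$\blacksquare$

\end{document}
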